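\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cost}{\mathrm{Cost}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\end{center}}

\title{Optimal Overhead for Reducing Approximate Counting to Decision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm that detects witnesses can be used to count them approximately. We determine the loss in this reduction in the model of Dell, Lapinskas, and Meeks. There the witnesses are the edges of a $k$-uniform hypergraph on $n$ vertices, and a colourful independence query on $s$ vertices costs $s^\alpha$. Decision costs $\Theta(n^\alpha)$, and the overhead of counting was known to lie between $(\log n/\log\log n)^{k-\lfloor\alpha\rfloor-3}$ and $\log^{4(k-\lceil\alpha\rceil)+18}n$.

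For every fixed $k\ge2$, $0<\alpha<k$, and accuracy, we find the overhead up to a constant factor. It is $\log^{k-2-\lfloor\alpha\rfloor}n$ for $\alpha<k-2$, it is $\log\log n$ for $\alpha=k-2$, and it is constant for $\alpha>k-2$. We also lower the dependence on the relative error from $\epsilon^{-2}$ to $\epsilon^{-2+2\alpha/k}$ and show that this exponent is optimal. As a consequence, for problems such as 3SUM, orthogonal vectors, and negative triangles, counting to fixed accuracy is only a constant factor slower than decision.
\end{abstract}

\section{Introduction}
\subsection{Background}
Many computational problems ask whether some $k$ of $n$ given objects form a witness, for example two orthogonal vectors, three numbers that sum to zero, or $k$ pairwise adjacent vertices. Often one also wants the approximate number of witnesses. For problems in NP, approximate counting reduces to an NP oracle with polynomial loss~\citep{Sto85}. For problems that already have polynomial-time algorithms, the size of the loss is the whole question. \cite{DL21} showed that it is polylogarithmic for orthogonal vectors, 3SUM, and negative-weight triangles, and \cite{DLM22} gave a general reduction in the following setting.

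The witnesses are the edges of an unknown $k$-uniform hypergraph on a set $V$ of $n$ vertices. A \emph{colourful independence query} specifies disjoint sets $S_1,\ldots,S_k\subseteq V$, and the answer tells whether some edge has one vertex in each set. A query stands for a run of the decision algorithm on a sub-instance. Following \cite{DLM24}, we therefore assign it the cost
\[
(|S_1|+\cdots+|S_k|)^\alpha .
\]
For $0<\epsilon\le1/2$, let $\Cost(n,\epsilon)$ be the least worst-case total cost of a randomized algorithm that, with probability $\ge2/3$, estimates the number of edges within a factor $1\pm\epsilon$. Taking medians lowers the error probability to $\delta$ at the price of a factor $\cO(\log\frac1\delta)$. Throughout, $k\ge2$ and $0<\alpha<k$ are fixed, constants may depend on them, $n$ is sufficiently large, and logarithms are binary.

Deciding whether there is an edge costs $\Theta(n^\alpha)$, so $\Cost(n,\epsilon)/n^\alpha$ is the \emph{overhead} of counting. \citet[Theorem 2]{DLM24} proved
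\[
\Omega\left(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{k-\lfloor\alpha\rfloor-3}\right)
\le\frac{\Cost(n,\epsilon)}{n^\alpha}\le
\cO\left(\epsilon^{-2}\log^{4(k-\lceil\alpha\rceil)+18}n\right).
\]
This leaves the exponent of $\log n$ open. For $k=2$ and $k=3$, the cases of the three problems above, it does not even tell whether the overhead must grow with $n$.

\subsection{Alternative models}
Several papers count queries instead of charging for their size. \cite{BHRRS20} introduced the oracle for graphs and showed that polylogarithmically many queries suffice. \cite{BBGM22} used $\cO(\epsilon^{-2}\log^{3k+5}n)$ queries for general $k$, and \cite{AMM22} used $\widetilde\cO(\epsilon^{-5}\log^5n)$ non-adaptive queries for graphs. These are also upper bounds on the overhead. Counting queries corresponds to $\alpha=0$, where small queries are no cheaper than large ones, and we do not treat that case. \cite{CEV25} bound the product of the sizes of the query sets and obtain output-sensitive algorithms.

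Weaker oracles can force a polynomial loss. This is known for uncoloured independence queries~\citep{CLW20,DLM24} and for queries with fewer than $k$ colours~\citep{CDGM26}.

A related idea appears in another model, distribution testing with conditional samples. \cite{FJOPS15} examine a sampled element by comparing it with a \emph{random set whose sampling rate is tuned to that element}. The rate is the element's weight divided by the total weight of the elements that are no heavier, so that the element is a noticeable part of the set. Heavier elements are pruned, and the unknown rate is searched for on a logarithmic scale.

\subsection{New results}
Define
\[
\Phi(n)=
\begin{cases}
\log^{k-2-\lfloor\alpha\rfloor}n & \alpha<k-2,\\
\log\log n & \alpha=k-2,\\
1 & \alpha>k-2.
\end{cases}
\]
Our main result closes the gap above for all $k$ and all $0<\alpha<k$. For every fixed $\epsilon$,
\[
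\Cost(n,\epsilon)=\Theta\bigl(n^\alpha\,\Phi(n)\bigr).
\]
We also find the exponent of $\epsilon$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that for $n^{-k/2}\le\epsilon\le1/2$,
\[
\Omega\bigl(\Phi(n)+\epsilon^{-2+2\alpha/k}\bigr)\le\frac{\Cost(n,\epsilon)}{n^\alpha}\le\cO\bigl(\Phi(n)\cdot\epsilon^{-2+2\alpha/k}\bigr).
\]
For smaller $\epsilon$ the cost is $\Theta(n^k)$, that of querying every $k$-set. Hence if $\alpha>k-2$, then for all $\epsilon$,
\[
\Cost(n,\epsilon)=\Theta\bigl(\min\{n^k,\ n^\alpha\epsilon^{-2+2\alpha/k}\}\bigr).
\]
This covers graphs for every $\alpha>0$ and $3$-uniform hypergraphs for every $\alpha>1$. Corollary~\ref{cor:time} turns the constant overhead into a statement about running time, even for decision algorithms that may err. We leave two things open. When $\alpha\le k-2$ and $\epsilon\to0$, our bounds differ by a factor of at most $\cO(\Phi(n))$. We also do not track the dependence on $k$.

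The algorithm resembles that of \cite{FJOPS15}, but works with product sets. A sampled edge is compared with random boxes that contain it. The right sampling rate in each coordinate comes from ratios of the edge's own degrees, crowded boxes are discarded, and the rates are searched for on a logarithmic grid. The comparisons reveal how likely the edge was to be sampled, which gives an unbiased estimate of the number of edges with constant relative variance.

Several ingredients are borrowed. Random boxes with all splittings of the sampling rate underlie the polylogarithmic-factor estimators of \cite{BHRRS20} and \cite{DLM22}, who also refine rough estimates by subdividing the instance. \cite{BBGM22} choose rates from successive degrees. Cutting a lopsided query into cheap ones, and proving lower bounds by planting a complete $k$-partite hypergraph in a random one, follow \cite{DLM24}. Inverse-probability weights are due to \cite{HT52}, and estimating them by a waiting time is due to \cite{KLM89}. Our search for the overall rate uses the randomized optimization technique of \cite{Chan99}.

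Section~\ref{sec:rough} gives a constant-factor estimator, Section~\ref{sec:accurate} makes it accurate, and Section~\ref{sec:lower} gives the lower bounds. The proofs are in the appendices.

\section{Rough estimation}\label{sec:rough}
By adding isolated vertices, which are left out of all queries, we may assume that $n$ is a power of two. Let $E\subseteq V^k$ consist of all $k!$ orderings of every edge. A \emph{box} is a product $S_1\times\cdots\times S_k$ of subsets of $V$, called its \emph{sides}. It is a \emph{cube} if all sides have the same size and that size is a power of two. We write $m(Q)=|E\cap Q|$.

A colouring $\chi:V\to[k]$ \emph{keeps} the tuple $e\in E$ if $\chi(e_i)=i$ for all $i$. A uniformly random colouring keeps each tuple with probability $\kappa=k^{-k}$. One query on the sets $S_i\cap\chi^{-1}(i)$ tells whether a box contains a kept tuple. We call this \emph{querying the box}, and in the algorithms we charge the full $(\sum_i|S_i|)^\alpha$ for it.

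Until Section~\ref{sec:search}, we fix a colouring and a cube $Q=V_1\times\cdots\times V_k$ of side $s=2^b\le n$. The word \emph{edge} then means a kept tuple in $Q$, and $m$ is the number of edges. A \emph{shape} is a vector $a\in\{0,\ldots,b\}^k$. We write $a(J)=\sum_{i\in J}a_i$ and call $|a|=a([k])$ the \emph{level} of $a$. A \emph{random box of shape $a$} has independent sides, the $i$th being a uniform subset of $V_i$ of size $s2^{-a_i}$. It contains each edge with probability $2^{-|a|}$.

After an example, we show that a typical edge has a shape that nearly isolates it. We then cover all shapes by a cheap family, build an unbiased estimator for a given level, and finally search for the level.

\subsection{Example: a complete tripartite hypergraph}
Let $k=3$, and suppose that the edges form a box with sides $2^{a_1}\le2^{a_2}\le2^{a_3}$. A random box of shape $a$ meets it with constant probability, while shapes of the same level that are far from $a$ rarely do. Since $a$ is unknown, it is natural to try all $\cO(b^2)$ shapes of that level.

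Most of them are cheap. Cutting the longest side of the random box gives $2^{a_2-a_1}$ boxes with sides at most $s2^{-a_2}$, and querying all of these costs
\[
\cO\bigl(s^\alpha\,2^{-a_1-(\alpha-1)a_2}\bigr).
\]
For $\alpha>1$ the sum over all shapes is $\cO(s^\alpha)$. For $\alpha=1$ it is $\cO(sb)$. However, when $a_2$ is large we can afford to enlarge the box and list its edges, so that one box serves all $a_2$ within a constant ratio. This lowers the sum to $\cO(s\log b)$.

Two difficulties remain. An edge of a matching is found under many shapes, and an edge of our example under few, so the edges that we find must be weighted. Also, the level is unknown, and even a binary search for it would lose a factor $\log b$.

\subsection{Finding a good shape for an edge}
For $J\subseteq[k]$ and $z\in Q$, let $\deg_J(z)$ be the number of edges that agree with $z$ outside $J$.

\begin{Definition}
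The \emph{load} of an edge $e$ under a vector $a$, and its load at level $\ell$, are
\[
\nu(e,a)=\sum_{J\subseteq[k]}2^{-a(J)}\deg_J(e),\qquad
\nu_\ell(e)=\min\{\nu(e,a): a\text{ is a shape of level }\ell\}.
\]
\end{Definition}

Loads are at least $1$. Condition a random box of shape $a$ on containing $e$. An edge that differs from $e$ exactly on $J$ then lies in the box with probability at most $2^{-a(J)}$. Hence the expected number of edges in the box is at most $\nu(e,a)$.

The analogue of the rate of \cite{FJOPS15} is to sample coordinate $j$ at rate $\deg_{[j-1]}(e)/\deg_{[j]}(e)$. These rates multiply to $1/m$, and they resemble a corner point of the rate region of \cite{SW73}. They give a constant load on average over $e$. We need slightly more than a first moment, and we get it by averaging the exponents over several orders of the coordinates. Let $\gamma=1/(2^k-1)$.

\begin{Lemma}[Appendix~\ref{app:load}]\label{lem:load}
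For every level $0\le\ell\le kb$,
\[
\sum_e\nu_\ell(e)^{1+\gamma}=\cO\bigl(m\max\{1,m2^{-\ell}\}^2\bigr).
\]
\end{Lemma}

\subsection{Covering the shapes by templates}
Let $q=\min\{\lfloor\alpha\rfloor,k-2\}$. A \emph{scale} is a number $x\in\{0,1,2,4,8,\ldots\}$ with $x\le b$. Its \emph{slack} is $\Delta=\lfloor\alpha x/2\rfloor$ and its \emph{step} is $g=1+\lfloor\Delta/k\rfloor$.

\begin{Definition}
A \emph{template} $t$ consists of an ordering of the coordinates, which we rename $1,\ldots,k$, a scale $x$, and integers $f_1,\ldots,f_{k-1}\in[0,b]$ such that
\[
f_i\le2x\ \text{ for } i\le q+1,\qquad f_i\in\{x,x+g,x+2g,\ldots\}\ \text{ for } q+1\le i\le k-1.
\]
At level $\ell$ we complete it by $f_k=\max\{x,\ \ell-\Delta-\sum_{i<k}f_i\}$. It is \emph{active} at that level if $f_k\le b$ and $|f|\le\ell$.
\end{Definition}

The shape $f$ of an active template satisfies $\ell-\Delta\le|f|\le\ell$. In a box of this shape, only the first $q$ sides can be longer than $s2^{-x}$. Cutting such sides into parts of that size divides the box into
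\[
B_t=\prod_{i\le q}2^{\max\{0,x-f_i\}}
\]
\emph{bricks}, each with sides at most $s2^{-x}$. The \emph{weight} of the template is $w_t=2^{-\alpha x}(B_t+2^\Delta)$. Up to a factor $s^\alpha$, it pays for querying all the bricks and listing $2^\Delta$ edges.

\begin{Lemma}[Appendix~\ref{app:templates}]\label{lem:templates}
For every shape $a$, some template that is active at level $|a|$ has $f\le a$ coordinatewise. The total weight of all templates is $\cO(\Phi(n))$.
\end{Lemma}

\subsection{Estimating at a given level}
\textsc{Probe} tries to pick an edge from a random box, and gives up if the box is crowded. The threshold for crowding is random, so every edge has some chance of being picked. \textsc{Compare} repeats the experiment around a known edge. Both list edges brick by brick, using Lemma~\ref{lem:search}(a). The algorithm \textsc{Sweep} weights each picked edge by the waiting time for a successful comparison.

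\algbox{
Algorithms \textsc{Probe} and \textsc{Compare}\newline
\textbf{Input:} level $\ell$, active template $t$ with shape $f$, and for \textsc{Compare} an edge $e$.\newline
\textbf{Parameters:} each call draws $M=2^j$ with probability $(1-2^{-\gamma})2^{-\gamma j}$, $j\ge0$, and sets $K=M2^{\ell-|f|}$.

\smallskip
\textsc{Probe}$(t)$:
\begin{enumerate}
\item Draw a random box of shape $f$ and query its bricks.
\item List all edges in the nonempty bricks. If there are more than $K$, return nothing.
\item Draw $i$ uniformly from $[K]$. Return the $i$th listed edge, if there is one.
\end{enumerate}
\textsc{Compare}$(t,e)$:
\begin{enumerate}
\item With probability $1-1/M$, fail at once.
\item Draw a random box of shape $f$ conditioned on containing $e$, and query its bricks.
\item List its edges, stopping if $K+1$ are found. Succeed if there are at most $K$.
\end{enumerate}}

\algbox{
Algorithm \textsc{Sweep}\newline
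\textbf{Input:} cube $Q$, colouring, level $0\le\ell\le kb$.\newline
\textbf{Parameters:} $L$ is the number of templates active at level $\ell$.
\begin{enumerate}
\item For every active template $t$, run \textsc{Probe}$(t)$.
\begin{enumerate}
\item If it returns nothing, let $G_t=0$.
\item If it returns $e$, run \textsc{Compare}$(t',e)$ until it succeeds, each time with a fresh uniformly random active template $t'$. Let $G_t$ be the number of runs.
\end{enumerate}
\item Output $\frac{2^\ell}{L}\sum_tG_t$.
\end{enumerate}}

\begin{Lemma}[Appendix~\ref{app:sweep}]\label{lem:sweep}
The output of \textsc{Sweep} is nonnegative, with mean $m$ and variance $\cO(2^\ell m\max\{1,m2^{-\ell}\}^2)$. The first steps of the probes cost $\cO(s^\alpha\Phi(n))$ in total. All other queries have expected total cost $\cO(m2^{-\ell}s^\alpha\Phi(n))$.
\end{Lemma}

\subsection{Proposed rough estimator}\label{sec:search}
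We try the levels from the top down. Until $2^\ell$ reaches $m$, the last bound in Lemma~\ref{lem:sweep} sums geometrically. Only the first steps of the probes are too expensive to repeat, and we carry them out for all levels at once.

To \emph{prepare} a sweep, draw for every template $t$ independent uniform orders of $V_1,\ldots,V_k$. At each level, \textsc{Probe}$(t)$ will take the first $s2^{-f_i}$ vertices of $V_i$ as its $i$th side. Only the last side depends on the level. So the bricks at any level are those of the shape $(f_1,\ldots,f_{k-1},x)$ with their last side shortened. For each brick of that shape, use Lemma~\ref{lem:search}(b) to find the earliest vertex of its last side that lies in one of its edges. These vertices determine the nonempty bricks at every level. The expected cost of the preparation is $\cO(\sum_tB_t(s2^{-x})^\alpha)=\cO(s^\alpha\Phi(n))$.

\algbox{
Algorithm \textsc{Rough-count}\newline
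\textbf{Input:} cube $Q$ of side $s=2^b$.\newline
\textbf{Parameters:} sufficiently large constants $R_1,R_2,C_0$.\newline
Make $R_1$ independent runs as follows, and output the second largest result. A run whose cost is about to exceed $C_0s^\alpha\Phi(n)$ ends with result $0$.
\begin{enumerate}
\item Draw a random colouring and prepare $R_2$ independent sweeps.
\item For $\ell=kb,kb-1,\ldots,0$, perform the $R_2$ sweeps at level $\ell$. If their average is at least $2^\ell/4$, end the run with result $2^{\ell+1}/\kappa$.
\item If no level ends the run, its result is $0$.
\end{enumerate}}

\begin{Theorem}[Appendix~\ref{app:rough}]\label{thm:rough}
\textsc{Rough-count} costs $\cO(s^\alpha\Phi(n))$. For a constant $C_1$, its output $X\ge0$ satisfies
\[
\EE[X]\le C_1\,m(Q)\qquad\text{and}\qquad\Pr\bigl(X<m(Q)\bigr)\le4^{-k-1}.
\]
\end{Theorem}

\section{Accurate estimation}\label{sec:accurate}
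Once the level is known, averaging $\cO(\epsilon^{-2})$ sweeps gives relative error $\epsilon$. We first explain how to do better and then state the algorithm.

\subsection{Outline for splitting the cube}
Suppose that $V^k$ is partitioned into cubes, each holding at most about $\tau\approx\epsilon^2|E|$ tuples of $E$. One sweep per cube then has total variance $\cO(\tau|E|)$, which suffices. To build the partition, we repeatedly halve all sides of every heavy cube. At depth $d$ there are $\cO(\min\{2^{kd},\epsilon^{-2}\})$ cubes, and each costs $\cO((n2^{-d})^\alpha\Phi(n))$. The sum is dominated by the depth $d_0$ at which $2^{kd_0}\approx\epsilon^{-2}$. The same balance appears in reductions from listing to detection~\citep{VW18}.

However, \textsc{Rough-count} errs with constant probability, and declaring a very heavy cube to be light inflates the variance. Amplifying every call would lose a factor $\log\frac1\epsilon$. Instead, we allow the estimate to fall by only a constant factor from a cube to its child. A very heavy cube is then declared light only after many consecutive errors. We also repeat the calls at depths far from $d_0$, where they are cheap in total.

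\subsection{Proposed estimator}
\algbox{
Algorithm \textsc{Count}\newline
\textbf{Input:} accuracy $\epsilon$.\newline
\textbf{Parameters:} $\Gamma=2^{k+1}$, $d_0=\lceil\frac2k\log\frac1\epsilon\rceil$, $r_d=1+|d-d_0|$, a small constant $c$, and a large constant $C$. If the cost is about to exceed $Cn^\alpha\Phi(n)\epsilon^{-2+2\alpha/k}$, stop and output $0$.
\begin{enumerate}
\item Let $Q_0=V^k$ and $U_{Q_0}=X_{Q_0}=\textsc{Rough-count}(Q_0)$. If this is $0$, output $0$. Otherwise let $\tau=c\epsilon^2X_{Q_0}$.
\item Visit $Q_0$. A visit to a cube $Q$ of depth $d$, that is, of side $s=n2^{-d}$, does the following.
\begin{enumerate}
\item If $s=1$, find $Y_Q=m(Q)$ with at most one query.
\item Otherwise, if $U_Q\le\tau$, run \textsc{Sweep} on $Q$ with a fresh random colouring at level $\ell=\min\{k\log s,\max\{0,\lceil\log\tau\rceil\}\}$. Let $Y_Q$ be its output divided by $\kappa$.
\item Otherwise, halve every side of $Q$. For each of the $2^k$ children $Q'$, let $X_{Q'}$ be the largest output of $r_{d+1}$ independent calls to \textsc{Rough-count}$(Q')$, set $U_{Q'}=\max\{X_{Q'},U_Q/\Gamma\}$, and visit $Q'$.
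\end{enumerate}
\item Output $\frac1{k!}\sum_QY_Q$, where the sum is over the cubes handled in steps 2(a) and 2(b).
\end{enumerate}}

\begin{Theorem}[Appendix~\ref{app:upper}]\label{thm:upper}
With probability $\ge4/5$, \textsc{Count} estimates the number of edges within a factor $1\pm\epsilon$. Hence
\[
\Cost(n,\epsilon)=\cO\bigl(n^\alpha\,\Phi(n)\,\epsilon^{-2+2\alpha/k}\bigr).
\]
\end{Theorem}

In the next statement, time is measured on a random-access machine with unit-cost arithmetic and random numbers.

\begin{Corollary}[Appendix~\ref{app:time}]\label{cor:time}
Suppose that a query on $s\le n$ vertices can be answered with error probability $\le1/3$ in time $T(s)\ge1$, where $T(s)/s^\alpha$ is nondecreasing for some $\alpha>\max\{1,k-2\}$. Then for every fixed $\epsilon$, the number of edges can be estimated within a factor $1\pm\epsilon$, with probability $\ge2/3$, in time $\cO(T(n))$.
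\end{Corollary}

For orthogonal vectors on two lists, 3SUM on three lists, and negative triangles in tripartite graphs, a query amounts to a constant number of smaller instances of the same problem. Here $k\le3$, so the corollary applies whenever $T(s)/s^\alpha$ is nondecreasing for some $\alpha>1$. In particular, it preserves savings of logarithmic factors in the decision algorithm, which a polylogarithmic overhead can erase.

\section{Lower bounds}\label{sec:lower}
Fix disjoint sets $V_1,\ldots,V_k\subseteq V$ of size $s=2^b$, where $n/(2k)<s\le n/k$. All edges and boxes in this section lie in $V_1\times\cdots\times V_k$. For such a hypergraph, a colourful query is the disjunction of $k!$ queries to boxes, none of them more expensive than the original. We may therefore assume that only boxes are queried. For $Q=S_1\times\cdots\times S_k$, let $p_i=|S_i|/s$ and $p(Q)=\max_ip_i$. Querying $Q$ costs at least $(s\,p(Q))^\alpha$.

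\subsection{Hiding boxes in a random background}
We plant about $\epsilon^{-2}$ random boxes in a uniformly random background that has a comparable number of edges. The algorithm must then estimate the rate of planting. A query of large volume usually meets the background and reveals nothing. An adaptive algorithm can avoid this by overlapping a region that it knows to be empty, but then its chance of meeting a new planted box falls in proportion. This gives a bound for each query that does not depend on the earlier ones.

Let $\pi$ be a distribution on boxes with exactly $v$ tuples each, invariant under permutations within each $V_i$. Let $\hit(Q)$ be the probability that a box drawn from $\pi$ meets $Q$.

\begin{Lemma}[Appendix~\ref{app:plant}]\label{lem:plant}
Let $N=1200/\epsilon^2$ and suppose that $\rho=Nv/s^k\le1/100$. If every box $Q$ satisfies
\begin{equation}\label{eq:ratio}
\frac{\hit(Q)}{\max\{1,\rho|Q|\}}\le\eta\,p(Q)^\alpha,
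\end{equation}
then $\Cost(n,\epsilon)=\Omega(n^\alpha/\eta)$.
\end{Lemma}

\subsection{Choosing the planted boxes}
Planting single tuples gives the dependence on $\epsilon$. For $\alpha<k-2$, we plant boxes with $\lfloor\alpha\rfloor+1$ singleton sides and split the volume among the other sides at random. For $\alpha=k-2$, we plant boxes with $k-2$ singleton sides and two sides of sizes $2^a$ and $2^{b-a}$, where $a$ is itself a random power of two. These $\Theta(\log\log n)$ choices correspond to the scales of the algorithm.

\begin{Theorem}[Appendix~\ref{app:lower}]\label{thm:lower}
For $0<\epsilon\le1/2$,
\[
\Cost(n,\epsilon)=\Omega\Bigl(n^\alpha\Phi(n)+\min\bigl\{n^k,\ n^\alpha\epsilon^{-2+2\alpha/k}\bigr\}\Bigr).
\]
\end{Theorem}

\appendix
\section{Tools}
Part (a) of the first lemma is the usual self-reduction, and part (b) is the technique of \cite{Chan99}. Both rely on $\alpha>0$.

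\begin{Lemma}\label{lem:search}
Consider a box whose side sizes are powers of two and at most $u$.
\begin{enumerate}
\item[(a)] Its edges can be listed one at a time, at cost $\cO(u^\alpha)$ plus $\cO(u^\alpha)$ per edge listed.
\item[(b)] Given an order on its last side, the earliest vertex of that side that lies in an edge of the box can be found, or the box found to be empty, at expected cost $\cO(u^\alpha)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Query the box and search depth first. To expand a nonempty box, halve every side of size larger than one and query the at most $2^k$ parts. Every expanded box lies on the path to a listed edge. One path costs at most $\sum_{d\ge0}2^k(ku2^{-d})^\alpha=\cO(u^\alpha)$.

(b) Fix a power of two $A\ge2$ with $1+k\ln A\le A^\alpha/2$. If $u\le A$, query every tuple. Otherwise cut every side into $A$ equal parts, or into singletons if it is shorter than $A$, and take the at most $A^k$ sub-boxes in random order. Query each with its last side restricted to the vertices that precede the best one found so far. Recurse into the sub-box only if this query finds an edge.

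We recurse into the $i$th sub-box only if its answer is strictly better than those of all previous sub-boxes, which has probability at most $1/i$. The largest expected cost $c(u)$ thus satisfies
\[
c(u)\le A^k(ku)^\alpha+(1+k\ln A)\,c(u/A)\le A^k(ku)^\alpha+\tfrac12A^\alpha c(u/A),
\]
and so $c(u)=\cO(u^\alpha)$.
\end{proof}

\begin{Lemma}[\cite{Har60}]\label{lem:harris}
For independent bits, a decreasing event $D$, and an increasing event $I$ of positive probability, $\Pr(D\mid I)\le\Pr(D)$.
\end{Lemma}

We also use two facts about Kullback--Leibler divergence, measured in nats. It is at least twice the squared total variation distance (Pinsker's inequality). The divergence of a Poisson law of mean $\mu$ from one of mean $(1+z)\mu$, for $z\ge0$, is $\mu(z-\ln(1+z))\le\mu z^2/2$.

\section{Rough estimation proofs}
\subsection{Proof of Lemma~\ref{lem:load}}\label{app:load}
Assume $m\ge1$. For every $I\subseteq[k]$ and every edge $e$, we construct a real vector $y^I(e)\in[0,b]^k$ with $|y^I(e)|\le\log m$. The numbers $Z_{I,J}(e)=2^{-y^I(e)(J)}\deg_J(e)$ will satisfy
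\begin{equation}\label{eq:Z}
Z_{I,I}(e)=1\quad\text{for all }e,\qquad \sum_eZ_{I,J}(e)\le2^km\quad\text{for all }J.
\end{equation}

Fix $I$ and rename the coordinates so that $I=\{1,\ldots,|I|\}$. For $z\in Q$ let
\[
p_j(z)=\max\Bigl\{\frac1s,\ \frac{\deg_{[j-1]}(z)}{\deg_{[j]}(z)}\Bigr\},
\]
where $0/0=0$. This depends only on $z_j,\ldots,z_k$. Since $\sum_{z_j}\deg_{[j-1]}(z)=\deg_{[j]}(z)$, we have $\sum_{z_j}p_j(z)\le2$.

For an edge $e$, start with $y_j=-\log p_j(e)\in[0,b]$. By telescoping,
\[
y(I)\le\log\deg_I(e)\qquad\text{and}\qquad y([k]\setminus I)\le\log\frac{m}{\deg_I(e)}.
\]
Raise the entries in $I$, keeping them at most $b$, until the first inequality is an equality. This is possible because $\deg_I(e)\le s^{|I|}$. Call the result $y^I(e)$. Then $|y^I(e)|\le\log m$ and $Z_{I,I}(e)=1$. Moreover,
\[
\sum_eZ_{I,J}(e)\le\sum_{z\in Q}\deg_J(z)\prod_{j\in J}p_j(z)\le2^{|J|}m.
\]
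For the last step, sum over the variables $z_j$, $j\in J$, in increasing order of $j$. When its turn comes, $z_j$ occurs only in the factor $p_j$, whose sum is at most $2$. What remains is the sum of $\deg_J$ over the coordinates outside $J$, which is $m$. This proves~\eqref{eq:Z}.

Let $\bar y(e)$ be the average of the $2^k$ vectors $y^I(e)$, in the original names of the coordinates. Since $2^{-k}(1+\gamma)=\gamma$,
\[
\Bigl(2^{-\bar y(e)(J)}\deg_J(e)\Bigr)^{1+\gamma}
\stackrel{(a)}{=}\prod_{I\ne J}Z_{I,J}(e)^{\gamma}
\stackrel{(b)}{\le}\gamma\sum_{I\ne J}Z_{I,J}(e).
\]
Here $(a)$ uses $Z_{J,J}(e)=1$, and $(b)$ is the inequality of arithmetic and geometric means for $1/\gamma$ terms. The load is a sum over $2^k$ sets $J$, so \eqref{eq:Z} gives $\sum_e\nu(e,\bar y(e))^{1+\gamma}=\cO(m)$.

Round $\bar y(e)$ down. This gives a shape of level at most $\log m$ and multiplies the load by at most $2^k$. If the level is below $\ell$, raise entries until it is $\ell$, which does not increase the load. If it is above $\ell$, lower entries until it is $\ell$, which multiplies the load by at most $m2^{-\ell}$. The lemma follows because $1+\gamma\le2$. \qed

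\subsection{Proof of Lemma~\ref{lem:templates}}\label{app:templates}
Let $\ell=|a|$ and order the coordinates so that $a_1\le\cdots\le a_k$. Let $x$ be the largest scale that is at most $a_{q+1}$, so that $a_{q+1}\le2x$. Put $f_i=a_i$ for $i\le q$. For $q<i<k$, obtain $f_i$ by rounding $a_i$ down to $\{x,x+g,\ldots\}$. This is a template. The rounding loses at most $k(g-1)\le\Delta$ in total, so $\ell-\Delta-\sum_{i<k}f_i\le a_k$. Also $x\le a_k$. Thus $f\le a$, which also shows that the template is active.

To sum the weights, fix the ordering and the scale. Since $\sum_{f=0}^{2x}2^{\max\{0,x-f\}}\le3\cdot2^x$, the sum of $w_t$ over $f_1,\ldots,f_q$ is at most
\[
3^q2^{-(\alpha-q)x}+(2x+1)^q2^{-\alpha x/2}=\cO\bigl(2^{-(\alpha-q)x}+2^{-\alpha x/4}\bigr).
\]
We have $g=\Omega(x+1)$. So $f_{q+1}\in[x,2x]$ has $\cO(1)$ possible values, and each of the other $k-2-q$ entries has $\cO((b+1)/(x+1))$. Therefore
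\[
\sum_tw_t=\cO\Biggl((b+1)^{k-2-q}\sum_{\text{scales }x}\frac{2^{-(\alpha-q)x}+2^{-\alpha x/4}}{(x+1)^{k-2-q}}\Biggr).
\]
If $\alpha<k-2$, then $q=\lfloor\alpha\rfloor\le k-3$, and the sum over the scales is bounded because of its denominators. If $\alpha>k-2$, then $q=k-2<\alpha$, and the sum is bounded because of its numerators. If $\alpha=k-2=q$, the sum has $\cO(\log(b+2))$ terms, each at most $2$. In all cases the total is $\cO(\Phi(n))$. \qed

\subsection{Proof of Lemma~\ref{lem:sweep}}\label{app:sweep}
Let $\theta_t(e)$ be the probability that \textsc{Compare}$(t,e)$ succeeds, and let $\theta(e)=\sum_t\theta_t(e)$, summed over the active templates. Let $H$ be the number of edges in the box of \textsc{Probe}$(t)$. Since $K=M2^{\ell-|f|}$,
\begin{equation}\label{eq:probe}
\Pr\bigl(\textsc{Probe}(t)\text{ returns }e\bigr)
=2^{-|f|}\,\EE\Bigl[\frac{\mathbf 1\{H\le K\}}{K}\Bigm| e\text{ is in the box}\Bigr]
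=2^{-\ell}\theta_t(e).
\end{equation}

We first bound $\theta(e)$ from below. Let the shape $a$ attain $\nu_\ell(e)$, and take a template $t$ with $f\le a$ from Lemma~\ref{lem:templates}. Then $\nu(e,f)\le2^{\ell-|f|}\nu_\ell(e)$. Consider the power of two $M\in[2\nu_\ell(e),4\nu_\ell(e))$. For this $M$ we have $K\ge2\nu(e,f)$. By Markov's inequality, the conditioned box has at most $K$ edges with probability $\ge1/2$. Hence
\begin{equation}\label{eq:theta}
\theta(e)\ge\theta_t(e)\ge\tfrac12(1-2^{-\gamma})M^{-1-\gamma}=\Omega\bigl(\nu_\ell(e)^{-1-\gamma}\bigr).
\end{equation}

Given that \textsc{Probe}$(t)$ returns $e$, the variable $G_t$ is geometric with success probability $\theta(e)/L$. Its mean is $L/\theta(e)$ and its second moment is at most $2L^2/\theta(e)^2$. By~\eqref{eq:probe}, the output $Y$ has mean
\[
\EE[Y]=\frac{2^\ell}{L}\sum_e2^{-\ell}\theta(e)\cdot\frac{L}{\theta(e)}=m.
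\]
The $G_t$ are independent, so
\[
\Var(Y)\le\frac{4^\ell}{L^2}\sum_e2^{-\ell}\theta(e)\cdot\frac{2L^2}{\theta(e)^2}=2^{\ell+1}\sum_e\frac1{\theta(e)}.
\]
Equation~\eqref{eq:theta} and Lemma~\ref{lem:load} give the stated variance.

We turn to the cost. Let $W=s^\alpha\sum_tw_t=\cO(s^\alpha\Phi(n))$, and for a given template let $u=s2^{-x}$. The first step of \textsc{Probe}$(t)$ costs $\cO(B_tu^\alpha)=\cO(s^\alpha w_t)$. Its box contains $m2^{-|f|}\le m2^{\Delta-\ell}$ edges in expectation, and only nonempty bricks are searched. By Lemma~\ref{lem:search}(a), the listing has expected cost $\cO(m2^{-\ell}s^\alpha w_t)$.

Given $M$, \textsc{Compare}$(t,e)$ makes queries with probability $1/M$, and they cost $\cO((B_t+M2^\Delta)u^\alpha)$. So its expected cost is $\cO(s^\alpha w_t)$, or $\cO(W/L)$ for a random active template. By Wald's identity, the comparisons that follow one return of $e$ have expected cost $\cO(W/\theta(e))$. The expected number of probes that return $e$ is $2^{-\ell}\theta(e)$. Summing over $e$, all comparisons have expected cost $\cO(m2^{-\ell}W)$. \qed

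\subsection{Proof of Theorem~\ref{thm:rough}}\label{app:rough}
The algorithm enforces the cost bound. If $m(Q)=0$, the output is $0$. Assume $m(Q)\ge1$, consider one run, and condition on its colouring, which keeps $m\le m(Q)$ tuples of $Q$. For the analysis, imagine that the sweeps are performed at all levels with no limit on the cost. Different levels are dependent, but at each single level we have $R_2$ independent copies of \textsc{Sweep}.

By Markov's inequality, the average at level $\ell$ reaches $2^\ell/4$ with probability at most $4m2^{-\ell}$. Summing over the levels, the result $X'$ of the run satisfies
\begin{equation}\label{eq:tail}
\Pr(X'\ge y)\le\frac{16\,m(Q)}{\kappa y}\qquad\text{for all }y>0.
\end{equation}

Suppose $m\ge1$ and let $\ell^*=\lceil\log m\rceil\le kb$. By Lemma~\ref{lem:sweep}, the average at level $\ell^*$ has mean $m$ and variance $\cO(m^2/R_2)$. For large $R_2$, it is at least $m/2\ge2^{\ell^*}/4$ with probability $\ge3/4$. The preparation and the levels $\ell\ge\ell^*$ have expected cost
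\[
\cO\Bigl(R_2\,s^\alpha\Phi(n)\Bigl(1+\sum_{\ell\ge\ell^*}m2^{-\ell}\Bigr)\Bigr)=\cO(s^\alpha\Phi(n)).
\]
For large $C_0$, they stay within the limit with probability $\ge3/4$. So $X'\ge2m/\kappa$ with probability $\ge1/2$.

Over the random colouring, $\EE[m]=\kappa m(Q)$ and $m\le m(Q)$. Hence $m\ge\kappa m(Q)/2$ with probability $\ge\kappa/2$, and $X'\ge m(Q)$ with probability $\ge\kappa/4$. For large $R_1$, at least two runs achieve this except with probability $4^{-k-1}$.

Finally, \eqref{eq:tail} shows that the second largest result satisfies $\Pr(X\ge y)\le(16R_1m(Q)/(\kappa y))^2$. Integrating gives $\EE[X]\le32R_1m(Q)/\kappa$. \qed

\section{Accurate estimation proofs}
\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
In this proof $m=|E|$. If $m=0$, the output is $0$. Otherwise, by Theorem~\ref{thm:rough},
\begin{equation}\label{eq:root}
m\le X_{Q_0}\le20C_1m
\end{equation}
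except with probability $1/64+1/20$. Fix such a value of $X_{Q_0}$, and ignore the cost limit for now. Imagine that the independent variables $X_Q$ are drawn in advance for all other cubes of the full subdivision tree. This defines $U_Q$ for all cubes. Let $h_Q=m(Q)/\tau$ and $\delta=\Gamma^{-2}=4^{-k-1}$. Call a cube \emph{swept} if it is handled in step 2(b).

\paragraph{Heavy cubes are rarely swept.}
Let $Q$ have depth $d$ and $h_Q>1$, and choose $j\ge0$ with $\Gamma^j<h_Q\le\Gamma^{j+1}$. Suppose $U_Q\le\tau$. For $0\le i\le\min\{j,d\}$, the ancestor $A$ that lies $i$ steps above $Q$ satisfies
\[
X_A\le\Gamma^iU_Q\le\Gamma^j\tau<m(Q)\le m(A).
\]
By~\eqref{eq:root} this is impossible for the root, so $j<d$. Thus all $r_d$ calls at $Q$, and the calls at $j$ further cubes, returned underestimates. By Theorem~\ref{thm:rough},
\begin{equation}\label{eq:heavy}
\Pr(Q\text{ is swept})\le\delta^{r_d+j}\le\delta^{|d-d_0|}\,h_Q^{-2}.
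\end{equation}

\paragraph{Accuracy.}
Condition on all the $X_Q$, and let $Q$ be swept. By Lemma~\ref{lem:sweep}, averaged over the colouring, $\EE[Y_Q]=m(Q)$ and
\[
\EE[Y_Q^2]=\cO\Bigl(m(Q)^2+2^\ell m(Q)\max\{1,m(Q)2^{-\ell}\}^2\Bigr)\le C_2\,\tau\,m(Q)\max\{1,h_Q\}^2
\]
for a constant $C_2$. To check the last step, note that $m(Q)^2=\tau m(Q)h_Q$. The choice of $\ell$ gives $2^\ell\ge\tau$ or $2^\ell=s^k$, so
\begin{equation}\label{eq:level}
m(Q)2^{-\ell}\le\max\{1,h_Q\}.
\end{equation}
If $\tau\ge1$, use \eqref{eq:level} and $2^\ell\le2\tau$. If $\tau<1$, then $\ell=0$ and the second term is $m(Q)^3\le\tau m(Q)h_Q^2$.

The cubes of steps 2(a) and 2(b) partition $V^k$, and their estimates are conditionally independent and unbiased. The cubes of any one depth also partition $V^k$. Removing the conditioning and using~\eqref{eq:heavy},
\[
\EE\Bigl[\Bigl(\sum_QY_Q-m\Bigr)^2\Bigr]\le C_2\tau\Bigl(m+\sum_d\delta^{|d-d_0|}m\Bigr)\le3C_2\tau m\le60\,c\,C_1C_2\,\epsilon^2m^2.
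\]
For small $c$, the error exceeds $\epsilon m$ with probability at most $1/20$.

\paragraph{Cost.}
Let $u_d$ be the expected sum of $U_Q$ over all cubes of depth $d$. Then $u_0\le20C_1m$. Since $2^k/\Gamma=1/2$, Theorem~\ref{thm:rough} gives
\[
u_d\le C_1r_dm+u_{d-1}/2.
\]
As $r_{d-i}\le r_d+i$, it follows that $u_d=\cO(r_dm)$. A cube is split only if $U_Q>\tau\ge c\epsilon^2m$. So the expected number of cubes visited at depth $d$ is $\cO(\min\{2^{kd},r_d2^{kd_0}\})$.

Let $W_d=(n2^{-d})^\alpha\Phi(n)$. By Theorem~\ref{thm:rough}, Lemma~\ref{lem:sweep}, and~\eqref{eq:level}, a visited cube has expected cost $\cO(r_dW_d)$, plus $\cO(h_QW_d)$ if it is swept and $h_Q>1$. At each depth, $\sum_Qh_Q=m/\tau=\cO(2^{kd_0})$. By~\eqref{eq:heavy}, the expected total cost is
\[
\cO\Bigl(\sum_dW_d\Bigl(r_d\min\{2^{kd},r_d2^{kd_0}\}+\delta^{|d-d_0|}2^{kd_0}\Bigr)\Bigr)=\cO\bigl(n^\alpha\Phi(n)2^{(k-\alpha)d_0}\bigr).
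\]
Indeed, since $0<\alpha<k$ and $2^\alpha\delta<1$, the terms decay geometrically on both sides of $d_0$, up to the polynomial factors $r_d$. Also $2^{(k-\alpha)d_0}=\cO(\epsilon^{-2+2\alpha/k})$. For large $C$, the cost limit is therefore reached with probability at most $1/20$. The total error probability is at most $1/64+3/20<1/5$. \qed

\subsection{Proof of Corollary~\ref{cor:time}}\label{app:time}
Choose $\alpha'$ with $\max\{1,k-2\}<\alpha'<\alpha$, and run \textsc{Count} for the exponent $\alpha'$. Its overhead is constant. Whatever the answers are, the cost limit ensures that the query sizes $s_j\le n$ satisfy $\sum_j(s_j/n)^{\alpha'}\le C'$ for a constant $C'\ge1$. Answer the $j$th query by the majority of $\cO(\log(2n/s_j))$ runs of the decision algorithm, so that it errs with probability at most $(s_j/n)^{\alpha'}/(20C')$. Then all answers are correct with probability $\ge19/20$. These runs take time
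\[
\cO\Bigl(T(n)\sum_j(s_j/n)^\alpha\log(2n/s_j)\Bigr)=\cO\Bigl(T(n)\sum_j(s_j/n)^{\alpha'}\Bigr)=\cO(T(n)).
\]

We bound the remaining work in an execution with correct answers, given~\eqref{eq:root}. Writing down a box takes time linear in the total size of its sides. A random box and the orders on its sides can be drawn by partial shuffles, in time linear in the total size of the sides of its bricks, all of which are queried. As $\alpha'>1$, this work is at most a constant times the charged cost $\cO(n^{\alpha'})$. A call to \textsc{Compare} that fails at once takes constant expected time, and each call makes a query with constant probability. So these calls obey the same bound in expectation.

Each visited cube also needs $\cO(n)$ time per colouring, and a scan of the bricks of every template at every level. There are polylogarithmically many templates and levels, and $B_t\le n^{k-2}$. The expected number of visited cubes is $\cO(\sum_dr_d)=\cO(\log^2n)$. So this takes expected time $n^{\max\{1,k-2\}}\log^{\cO(1)}n$.

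Since $T(n)\ge n^\alpha$, the expected time is $\cO(T(n))$. Stopping at a large multiple of $T(n)$ adds at most $1/20$ to the error probability, which remains below $1/3$. \qed

\section{Lower bound proofs}
\subsection{Proof of Lemma~\ref{lem:plant}}\label{app:plant}
Let $\lambda_0=1$ and $\lambda_1=1+20\epsilon\le11$. Under hypothesis $i\in\{0,1\}$, draw independently a Poisson count of mean $\rho$ for every tuple, and a Poisson count $X_P$ of mean $\lambda_iN\pi(P)$ for every box $P$. The tuples with positive count form the \emph{background}. The edges are the background together with all tuples of the boxes with $X_P>0$.

\paragraph{An estimator distinguishes the hypotheses.}
Let $\mu=Nv=\rho s^k$. By the invariance of $\pi$, the counts that cover a given tuple have total mean $A=(1+\lambda_i)\rho$. So the expected number of edges is $m_i=s^k(1-e^{-(1+\lambda_i)\rho})$, and
\[
m_0\le2\mu,\qquad m_1-m_0\ge20\epsilon\mu\,e^{-12\rho}\ge17\epsilon\mu.
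\]
Suppose that the counts covering both of two tuples, possibly equal, have total mean $B$. The indicators that these tuples are edges then have covariance $e^{-2A+B}(1-e^{-B})\le B$. Summing over ordered pairs, the number of edges has variance at most $Nv+\lambda_iNv^2\le12\mu^2/N$. By Chebyshev's inequality, it is within $\epsilon\mu$ of $m_i$ with probability $\ge0.99$.

In that event, a correct estimate is at most $(1+\epsilon)(m_0+\epsilon\mu)\le m_0+4\epsilon\mu$ under hypothesis $0$. It is at least $(1-\epsilon)(m_0+16\epsilon\mu)\ge m_0+6\epsilon\mu$ under hypothesis $1$. Hence the two laws of the output have total variation distance at least $0.3$, and divergence at least $0.18$.

\paragraph{A stronger oracle.}
On a query $Q$, let the oracle tell whether $Q$ meets the background. If it does not, let the oracle also reveal $X_P$ for every box $P$ that meets $Q$. This determines the true answer. Include the algorithm's random seed in the transcript.

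Given the transcript so far, the background has the same law under both hypotheses. The unrevealed counts $X_P$ are independent of it and retain their independent Poisson laws. Let $\Pi$ be the total $\pi$-mass of the boxes revealed by the end. By the chain rule for divergence and data processing,
\[
0.18\le\tfrac12(20\epsilon)^2N\,\EE_0[\Pi]=240000\,\EE_0[\Pi].
\]
Thus $\EE_0[\Pi]=\Omega(1)$.

\paragraph{The gain from one query.}
Condition on the transcript so far, and let $Q\ne\emptyset$ be the next query. Let $D$ be the union of the earlier queries that missed the background, and let $z=|Q\setminus D|$. The boxes revealed so far are exactly those that meet $D$.

Outside $D$, the background consists of independent bits conditioned on an increasing event, namely that each of the other earlier queries meets it. By Lemma~\ref{lem:harris}, $Q$ misses the background with probability at most $e^{-\rho z}$.

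If it does miss, the newly revealed mass is the probability that $P\sim\pi$ meets $Q$ and avoids $D$. Given that $P$ meets $Q$, choose a uniform tuple of $P\cap Q$. This tuple is uniform in $Q$, because $\pi$ is invariant under permutations within the sides of $Q$. If $P$ avoids $D$, the tuple lies in $Q\setminus D$. So the new mass is at most $\hit(Q)\,z/|Q|$. The expected gain is therefore at most
\[
\hit(Q)\,\frac{ze^{-\rho z}}{|Q|}\le\frac{\hit(Q)}{\max\{1,\rho|Q|\}}\le\eta\,p(Q)^\alpha,
\]
where we used $z\le|Q|$ and $ze^{-\rho z}\le1/\rho$. This is at most $\eta/s^\alpha$ times the cost of $Q$. Summing over the queries, the expected cost under hypothesis $0$ is at least $s^\alpha\EE_0[\Pi]/\eta=\Omega(n^\alpha/\eta)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We verify~\eqref{eq:ratio} for three choices of $\pi$. In each, once the side sizes are chosen, the sides are independent uniform subsets. A uniform subset of $V_i$ of size $j$ meets $S_i$ with probability at most $\min\{1,p_ij\}$. We write $p=p(Q)$, assume that all $p_i$ are positive, and note that $\rho|Q|=Nv\prod_ip_i$.

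\paragraph{Single tuples.}
Let $v=1$ and $w=\prod_ip_i\le p^k$. The left side of~\eqref{eq:ratio} is
\[
\min\{w,1/N\}\le w^{\alpha/k}N^{-1+\alpha/k}\le p^\alpha N^{-1+\alpha/k}.
\]
If $N\le s^k/100$, Lemma~\ref{lem:plant} gives $\Omega(n^\alpha\epsilon^{-2+2\alpha/k})$. For the $\epsilon$ with $N=s^k/100$ this is $\Omega(n^k)$, and that bound persists for smaller $\epsilon$. This gives the second term of the theorem, and also the first when $\alpha>k-2$.

For the two remaining cases it suffices to take $\epsilon=1/2$. We use $v=s=2^b$, so that $\rho=4800s^{1-k}\le1/100$ for large $n$.

\paragraph{The case $\alpha<k-2$.}
Let $r=\lfloor\alpha\rfloor+1$ and $\beta=1-\alpha/r\in(0,1)$. Let $\cA$ be the set of nonnegative integer vectors $(a_{r+1},\ldots,a_k)$ with sum $b$. Then $|\cA|=\Theta(b^{k-r-1})=\Theta(\Phi(n))$. Draw $a$ uniformly from $\cA$. The first $r$ sides of the planted box are singletons, and side $i>r$ has size $2^{a_i}$.

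Put $w=\prod_{i\le r}p_i$ and $\Lambda=2^b\prod_{i>r}p_i$. Write $\min\{1,y\}=y^\beta\psi(y)$, where $\psi(y)=\min\{y^{1-\beta},y^{-\beta}\}$. Summing two geometric series gives $\sum_{j\in\mathbb Z}\psi(y2^j)=\cO(1)$, uniformly in $y>0$. Therefore
\[
\hit(Q)\le\frac{w}{|\cA|}\sum_{a\in\cA}\prod_{i>r}\min\{1,p_i2^{a_i}\}
=\frac{w\Lambda^\beta}{|\cA|}\sum_{a\in\cA}\prod_{i>r}\psi(p_i2^{a_i})
=\cO\Bigl(\frac{w\Lambda^\beta}{|\cA|}\Bigr).
\]
Also $\max\{1,\rho|Q|\}\ge(w\Lambda)^\beta$. So the left side of~\eqref{eq:ratio} is $\cO(w^{\alpha/r}/|\cA|)=\cO(p^\alpha/\Phi(n))$, and Lemma~\ref{lem:plant} gives $\Omega(n^\alpha\Phi(n))$.

\paragraph{The case $\alpha=k-2$.}
Let $\cA$ be the set of powers of two in $[1,b]$, so that $|\cA|=\Theta(\log\log n)$. Draw $a$ uniformly from $\cA$. The first $k-2$ sides are singletons, and the last two have sizes $2^a$ and $2^{b-a}$.

Put $w=\prod_{i\le k-2}p_i\le p^\alpha$ and $p_{k-1}=2^{-y}$. Given $a$, the planted box meets $Q$ with probability at most $w\min\{1,2^{a-y}\}\min\{1,p_k2^{b-a}\}$. Also $\rho|Q|\ge w\,p_k2^{b-y}$. Hence the left side of~\eqref{eq:ratio} is at most
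\[
\frac1{|\cA|}\sum_{a\in\cA}\min\bigl\{p^\alpha2^{a-y},\ p^\alpha,\ 2^{y-a}\bigr\}.
\]
The terms with $a\le y$ sum to at most $2p^\alpha$. At most $1+\log(\alpha+1)$ powers of two lie in $(y,(\alpha+1)y]$, and each contributes at most $p^\alpha$. The terms with $a>(\alpha+1)y$ sum to at most $2\cdot2^{-\alpha y}\le2p^\alpha$. So \eqref{eq:ratio} holds with $\eta=\cO(1/\log\log n)$, and Lemma~\ref{lem:plant} gives $\Omega(n^\alpha\log\log n)$. \qed

\end{document}
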